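\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dv}{div}

\title{\bf Uniqueness for the quasilinear inverse boundary value problem with homogeneous and piecewise homogeneous anisotropic laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of the nonlinear, possibly anisotropic, constitutive law of a body $\Omega\subset\R^n$, $n\geq3$, from the Dirichlet-to-Neumann map on a curved portion of its boundary. For the equation $\dv A(u,\nabla u)=0$ we prove that $A$ is determined for all values of its arguments, up to an explicit skew-symmetric term which is absent if $n=3$ or if the conductivity at zero field is symmetric. We assume smoothness and natural growth conditions, but no analyticity, isotropy or smallness. For composites of finitely many nonlinear anisotropic phases with unknown curved interfaces, we determine the laws at weak fields. We determine them at all fields if they are analytic, or if one of the two media being compared is asymptotically linear.
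\end{abstract}

\section{Introduction}

This paper is concerned with the recovery of a nonlinear constitutive law from voltages and currents measured on part of the surface of a body. When the current density depends nonlinearly on the potential $u$ and on the field, the potential in a source-free domain $\Omega\subset\R^n$ satisfies
\begin{equation}\label{eq}
\dv A(x,u,\nabla u)=0\qquad\text{in }\Omega .
\end{equation}
The inverse problem is to find the vector-valued function $A=A(x,s,p)$ from the local Dirichlet-to-Neumann (D-N) map
\[
\Lambda^\Sigma_A:\ u|_{\partial\Omega}\longmapsto A(x,u,\nabla u)\cdot\nu|_\Sigma ,
\]
where $\Sigma$ is an open portion of $\partial\Omega$, $\nu$ is the outer unit normal, and $u|_{\partial\Omega}$ is supported in $\Sigma$. The same equation governs magnetostatics in electrical steels, whose laws are both nonlinear and anisotropic. For the imaging of nonlinear phases see \cite{Mo}.

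The linear case $A=\sigma(x)p$ is Calder\'on's problem \cite{C}, solved for smooth scalar $\sigma$ and $n\geq3$ by Sylvester and Uhlmann \cite{Sy-U}. By Tartar's observation \cite{Ko-V}, a matrix $\sigma$ can in general be found only up to a change of variables. Uniqueness in this sense goes back to \cite{Le-U} for analytic conductivities, and is the subject of the recent preprint \cite{O} for smooth ones. Alessandrini, de Hoop and Gaburro \cite{A-dH-G} discovered that this ambiguity disappears if $\sigma$ is piecewise constant and the boundary and interfaces are curved. Their method has been extended to unknown layers \cite{A-dH-G-S}, to linear elasticity \cite{C-H-N} and to piecewise polynomial conductivities \cite{Ca}.

For laws which are nonlinear in $u$ but linear in $\nabla u$, one can linearize at constant solutions \cite{Su}, \cite{Su-U}. Dependence on the gradient is harder. Expansions around constants give Taylor coefficients at $p=0$, see \cite{H-S}, \cite{K-N}, the general result for scalar conductivities in \cite{CFKKU}, and \cite{W-Z} for partial data in the plane. These coefficients say nothing about strong fields unless the law is analytic in $p$.

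Beyond analyticity, the problem has remained open even for a homogeneous body. Mu\~noz and Uhlmann \cite{M-U} considered $A=a(s,p)p$ with $a$ scalar and admitting a suitable holomorphic extension. Their work raised the question, formulated in \cite{Sh}, whether a merely smooth $a$ is determined. The best answer known to us is due to Shankar \cite{Sh}, who uses data on the whole boundary. He recovers $a$ for small $|p|$. He recovers it for all $p$ if, in addition, the ellipticity is uniform in $s$ and $|\partial_sa|\leq\varepsilon_0/|p|$ with $\varepsilon_0$ sufficiently small.

Here we settle this question for $n\geq3$, with no additional assumption and with data on an arbitrary open portion of the boundary. We also solve the corresponding anisotropic problem. Theorem \ref{thm1} describes exactly when two smooth laws $A(s,p)$ of natural growth have the same D-N map on a non-flat portion. Theorem \ref{thm2} treats bodies made of finitely many nonlinear anisotropic phases with unknown interfaces. Neither result follows from \cite{O}, which we do not use: our linearized operators are not symmetric, and have first order terms or discontinuous coefficients.

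We now sketch the argument. Its starting point is the idea of \cite{A-dH-G}. Boundary data at a point see only the restriction of a quadratic form to the tangent plane, but a curved surface supplies enough planes to recover a constant form. Following \cite{Sh}, we linearize at a solution whose value and gradient at a boundary point are prescribed. At this stage a difficulty appears which has no linear counterpart. The normal derivative is not measured. The linearizations of two candidate laws are therefore evaluated at two different gradients, whose difference is unknown and varies with the tangent plane. Only at zero field can the various planes be compared directly.

To overcome this we exchange the normal components of field and current. The law becomes a vector field $F_\nu$ whose argument is measured. The data then say that the symmetric gradients of the two fields $F_\nu$ are proportional, with an unknown factor $\mu$. Saint-Venant's compatibility conditions force $\mu$ to be constant as soon as it has one critical point. Finally the idea of \cite{A-dH-G}, applied to the linear and then to the quadratic terms at zero field, shows that $\mu(0)=1$ and $\nabla\mu(0)=0$. Curvature is thus used at zero field only, and compatibility carries the conclusion to arbitrarily strong fields.

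In a composite, the data are moved to the interfaces by unique continuation, as in \cite{A-dH-G} and \cite{A-K}. One must also produce a prescribed field at a buried interface. We do this by a degree argument, and this is the only place where asymptotic linearity is used. We do not know whether that hypothesis can be removed from Theorem \ref{thm2}\,(ii). Example \ref{example} shows that the curvature of the interfaces cannot be dispensed with.

Section 2 contains the assumptions and the main results. In Section 3 we show what the data reveal on one tangent plane and how several planes determine a law. The theorems are proved in Section 4.

\section{Main Results}

\subsection{Notation and definitions}

Throughout, $n\geq3$, $\Omega\subset\R^n$ is a bounded domain with $C^\infty$ boundary, and $\Sigma\subset\partial\Omega$ is open and non-empty. We write $x=(x',x_n)$ and denote by $B_r(x)$ and $B'_r$ open balls in $\R^n$ and $\R^{n-1}$. For a vector field $F$ we set $e(F)=\frac12(DF+DF^T)$.

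We say that a hypersurface $\Gamma$ \emph{splits the cylinder} $V$ if, after a rigid motion, $V=B'_r\times(-t,t)$ and $\Gamma=\{x_n=\varphi(x')\}$, with $\varphi\in C^\infty(\overline{B'_r})$ and $|\varphi|<t$. The two components of $V\setminus\Gamma$ are denoted by $V^\pm$.

\begin{definition}
A smooth hypersurface is \emph{non-flat} if it has three pairwise non-parallel normals. It is \emph{nowhere flat} if each of its non-empty open subsets is non-flat.
\end{definition}

By continuity of the normal, a connected hypersurface which does not lie in a hyperplane is non-flat.

\subsubsection{The Dirichlet-to-Neumann map}

For the laws considered below and $f\in C_0^\infty(\Sigma)$, equation \eqref{eq} has a unique solution $u$ with $u=f$ on $\partial\Omega$.

\begin{definition}
The local D-N map is given by
\[
\langle\Lambda_A^\Sigma f,\psi|_{\partial\Omega}\rangle=\int_\Omega A(x,u,\nabla u)\cdot\nabla\psi\,dx ,
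\]
for $f\in C_0^\infty(\Sigma)$ and $\psi\in C^\infty(\overline\Omega)$ with $\psi|_{\partial\Omega}\in C_0^\infty(\Sigma)$.
\end{definition}

\subsection{The a-priori assumptions}

\subsubsection{Homogeneous bodies}

A \emph{homogeneous law} is a function $A\in C^\infty(\R\times\R^n;\R^n)$ with $A(s,0)=0$ which satisfies the following natural growth conditions for some $m>1$. For every $M>0$ there is $\lambda\geq1$ such that, for $|s|\leq M$ and $p,\xi\in\R^n$,
\begin{equation}\label{growth}
\begin{gathered}
A_p(s,p)\xi\cdot\xi\geq\lambda^{-1}(1+|p|)^{m-2}|\xi|^2,\qquad |A_p(s,p)|\leq\lambda(1+|p|)^{m-2},\\
|A_s(s,p)|\leq\lambda|p|(1+|p|)^{m-2}.
\end{gathered}
\end{equation}
The matrix $A_p$ need not be symmetric. We call $A$ \emph{isotropic} if $A=a(s,p)p$ with $a$ smooth and scalar. The standing assumptions of \cite{Sh} imply \eqref{growth} with $m=2$.

Under \eqref{growth}, the Dirichlet problem with smooth data has a unique solution $u\in C^\infty(\overline\Omega)$, it satisfies $\sup|u|\leq\sup|f|$, and the comparison principle holds. See \cite[Theorem 10.7 and Section 15.5]{G-T} and \cite[Chapter 4]{La-U}.

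\begin{theorem}\label{thm1}
Let $A^{(1)},A^{(2)}$ be homogeneous laws, possibly with different exponents $m$.
\begin{enumerate}[(i)]
\item Let $\Sigma$ be non-flat. Then $\Lambda^\Sigma_{A^{(1)}}=\Lambda^\Sigma_{A^{(2)}}$ if and only if
\begin{equation}\label{gauge}
A^{(1)}(s,p)-A^{(2)}(s,p)=W(s)p\qquad\text{for all }(s,p)\in\R\times\R^n,
\end{equation}
where $W(s)$ is a skew-symmetric matrix with $W(s)\nu(x)=0$ for every $x\in\Sigma$. In particular, equality of the maps implies $A^{(1)}=A^{(2)}$ if $n=3$, or if the matrices $A_p^{(i)}(s,0)$ are symmetric.
\item Let both laws be isotropic and let $\Sigma$ be arbitrary. If $\Lambda^\Sigma_{A^{(1)}}=\Lambda^\Sigma_{A^{(2)}}$, then $A^{(1)}=A^{(2)}$.
\end{enumerate}
\end{theorem}

\subsubsection{Composite bodies}

A \emph{composite law} has the form
\[
A(x,p)=\sum_{j=1}^NA_j(p)\chi_{D_j}(x)
\]
and satisfies the following conditions.
\begin{enumerate}
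\item Each $A_j$ is a homogeneous law with $m=2$, independent of $s$, and $DA_j(0)$ is symmetric.
\item The $D_j$ are disjoint open subsets of $\Omega$. The set $\I=\Omega\setminus\bigcup_jD_j$ contains a relatively closed set $Z$ of zero $(n-1)$-dimensional Hausdorff measure such that $\I\setminus Z$ is a smooth embedded hypersurface.
\item $\Sigma\setminus\overline\I$ is dense in $\Sigma$.
\item $\Sigma$ and $\I\setminus Z$ are nowhere flat.
\end{enumerate}
The set $Z$ accounts for edges and junctions. Since $A$ is Lipschitz and strongly monotone in $p$, the Dirichlet problem has a unique weak solution, with Lipschitz dependence on the data in $H^1$.

We call $A$ \emph{asymptotically linear} if there are matrices $\sigma_j$ and a sequence $R_k\to\infty$ such that
\begin{equation}\label{asym}
R_k^{-1}A_j(R_kp)\to\sigma_jp\qquad\text{for all }p\in\R^n,\ j=1,\dots,N.
\end{equation}
No rate is required.

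\begin{theorem}\label{thm2}
Let $A^{(1)},A^{(2)}$ be composite laws, relative to possibly different partitions, and let $\Lambda^\Sigma_{A^{(1)}}=\Lambda^\Sigma_{A^{(2)}}$.
\begin{enumerate}[(i)]
\item There is $\varepsilon>0$ such that $A^{(1)}(x,p)=A^{(2)}(x,p)$ for almost every $x\in\Omega$ and all $|p|<\varepsilon$. Hence this holds for all $p$ if the functions $A^{(i)}_j$ are real analytic.
\item If $A^{(1)}$ is asymptotically linear, then $A^{(1)}(x,p)=A^{(2)}(x,p)$ for almost every $x\in\Omega$ and all $p\in\R^n$.
\end{enumerate}
If all the $A_j^{(i)}$ are isotropic, condition 4 may be omitted.
\end{theorem}

\section{The tangential part of a law}

Let $\sigma$ be a real matrix with $\sigma\xi\cdot\xi>0$ for $\xi\neq0$, and let $S$ and $W$ be its symmetric and skew-symmetric parts. Given a unit vector $\nu$, we write $\eta=\eta'+z\nu$ with $\eta'\perp\nu$, and set
\begin{equation}\label{Q}
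\begin{gathered}
\kappa=S\nu\cdot\nu,\qquad q(\eta')=\kappa\,S\eta'\cdot\eta'-(S\nu\cdot\eta')^2,\\
Q_{\sigma,\nu}(\eta)=\kappa^{-1}\big(q(\eta')+(z-W\eta'\cdot\nu)^2\big).
\end{gathered}
\end{equation}
Completing the square gives
\begin{equation}\label{Qid}
Q_{\sigma,\nu}\big(\xi'+(\sigma\xi\cdot\nu)\nu\big)=\sigma\xi\cdot\xi\qquad\text{for all }\xi\in\R^n.
\end{equation}
By \eqref{Q}, the forms associated with two matrices $\sigma^{(1)},\sigma^{(2)}$ are proportional if and only if
\begin{equation}\label{prop}
q^{(1)}=q^{(2)}\ \text{ on }\nu^\perp\qquad\text{and}\qquad W^{(1)}\nu=W^{(2)}\nu .
\end{equation}

On a bounded domain $\Omega_0$ we consider operators
\begin{equation}\label{L}
Lw=-\dv(\sigma\nabla w+bw),
\end{equation}
with $\sigma,b\in L^\infty$ and $\sigma$ uniformly elliptic. The adjoint of $L$ satisfies the weak maximum principle, so $L:H_0^1(\Omega_0)\to H^{-1}(\Omega_0)$ is an isomorphism \cite[Theorems 8.1 and 8.3]{G-T}. We denote its inverse by $G$. The next lemma is a version of classical boundary determination, compare \cite{Le-U} and \cite{A-dH-G}.

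\begin{lemma}\label{symbol}
Let $\Gamma$ split a cylinder $V\subset\Omega_0$, and let $\nu$ be a unit normal at $x_0\in\Gamma$. Let $L_1,L_2$ be of the form \eqref{L}, with $\sigma^{(i)}$ continuous up to $\Gamma$ in each of $V^\pm$ and $\sigma^{(1)}=\sigma^{(2)}$ in $V^-$. Suppose that
\[
G_1h=G_2h\quad\text{in }V^-\qquad\text{for every }h\in C_0^\infty(V^-).
\]
Then the forms $Q_{\sigma_+^{(i)},\nu}$, $i=1,2$, are proportional, where $\sigma_+^{(i)}$ is the limit of $\sigma^{(i)}$ at $x_0$ from $V^+$.
\end{lemma}

\begin{proof}
Take $x_0=0$ and $\nu=e_n$ pointing into $V^+$. Fix $h\in C_0^\infty(\{x_n<0\})$ with $h\geq0$, $h\not\equiv0$. For small $\delta$, the function $h_\delta=\delta^{-2}h(\cdot/\delta)$ is supported in $V^-$, and $\|h_\delta\|_{H^{-1}}\leq C\delta^{(n-2)/2}$ by Sobolev's inequality. Hence the functions $w^{(i)}_\delta(x)=(G_ih_\delta)(\delta x)$, extended by zero, are bounded in the homogeneous space $\dot H^1(\R^n)\subset L^{2n/(n-2)}$. For $\psi\in C_0^\infty(\R^n)$ and small $\delta$ they satisfy
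\[
\int\big(\sigma^{(i)}(\delta x)\nabla w^{(i)}_\delta+\delta\,b^{(i)}(\delta x)w^{(i)}_\delta\big)\cdot\nabla\psi=\int h\psi .
\]
Along a subsequence they converge weakly to solutions $w^{(i)}\in\dot H^1(\R^n)$ of $-\dv(\bar\sigma^{(i)}\nabla w^{(i)})=h$. Here $\bar\sigma^{(i)}=\sigma_+^{(i)}$ for $x_n>0$, and $\bar\sigma^{(i)}$ is a constant matrix independent of $i$ for $x_n<0$.

We have $w^{(1)}=w^{(2)}$ for $x_n<0$. Therefore the two functions have the same trace $\phi$ on $\{x_n=0\}$ and the same conormal derivative from above. By the strong maximum principle $w^{(1)}>0$, so $\phi\not\equiv0$.

For $x_n>0$, the Fourier transform of $w^{(i)}$ in $x'$ is $\hat\phi(\xi')e^{\mathrm{i}\zeta x_n}$ with $\zeta=(-S\nu\cdot\xi'+\mathrm{i}\sqrt{q(\xi')})/\kappa$, all quantities referring to $\sigma_+^{(i)}$. The conormal derivative thus has Fourier transform
\[
\Big(\mathrm{i}\,W^{(i)}\xi'\cdot\nu-\sqrt{q^{(i)}(\xi')}\Big)\hat\phi(\xi').
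\]
It follows that the polynomials $q^{(i)}(\xi')$ and $W^{(i)}\xi'\cdot\nu$ are independent of $i$ on a set of positive measure, hence everywhere. This is \eqref{prop}.
\end{proof}

As in \cite{A-dH-G}, it is convenient to enlarge the domain. Given a small cylinder $V_0$ which is split by $\partial\Omega\cap V_0\subset\Sigma$, we set
\begin{equation}\label{aug}
D_0=V_0\setminus\overline\Omega,\qquad\Omega_0=\Omega\cup V_0,
\end{equation}
and we extend every law by $A=p$ in $D_0$.

\begin{lemma}\label{glue}
Let $A^{(1)},A^{(2)}$ be two composite laws, or two linear laws $\sigma^{(i)}p+b^{(i)}s$ as in \eqref{L}, with the same D-N map on $\Sigma$. For $h\in C_0^\infty(D_0)$, let $w^{(i)}\in H_0^1(\Omega_0)$ solve $-\dv A^{(i)}(x,w^{(i)},\nabla w^{(i)})=h$. Then $w^{(1)}=w^{(2)}$ in $D_0$.
\end{lemma}

\begin{proof}
Traces on $\partial\Omega$ of functions in $H_0^1(\Omega_0)$ lie in the $H^{1/2}$ closure of $C_0^\infty(\Sigma)$, and the equality of the D-N maps extends to this closure by continuity. Replace $w^{(1)}$ in $\Omega$ by the solution of the second equation with the same trace. The new function belongs to $H_0^1(\Omega_0)$. By the equality of the maps it solves the second problem in $\Omega_0$, so it is $w^{(2)}$.
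\end{proof}

We now fix $s$ and omit it, so that a homogeneous law is a map $A:\R^n\to\R^n$. For a unit vector $\nu$ we define $Y_\nu$ and $F_\nu$ by
\begin{equation}\label{YF}
Y_\nu(p)=p'+(A(p)\cdot\nu)\nu,\qquad F_\nu(Y_\nu(p))=A(p)'+(p\cdot\nu)\nu ,
\end{equation}
where the prime denotes projection onto $\nu^\perp$. By \eqref{growth}, $t\mapsto A(p'+t\nu)\cdot\nu$ is an increasing diffeomorphism of $\R$. Hence $Y_\nu$ is a diffeomorphism of $\R^n$ fixing $0$, and $F_\nu$ is smooth. Note that $Y_\nu(\nabla u)$ consists of the tangential gradient and the normal flux of $u$.

Let $y=Y_\nu(p)$ and $\eta=DY_\nu(p)\xi$. Differentiating \eqref{YF} and using \eqref{Qid}, we find
\begin{equation}\label{strain}
e(F_\nu)(y)\,\eta\cdot\eta=DA(p)\xi\cdot\xi=Q_{DA(p),\nu}(\eta).
\end{equation}
In particular $e(F_\nu)$ is positive definite. The following lemma is the core of the paper.

\begin{lemma}\label{rigid}
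Let $A^{(1)},A^{(2)}$ be two such laws and let $\mathcal N$ be a set of unit vectors. Suppose that for each $\nu\in\mathcal N$ there are a connected open set $O_\nu\ni0$ and a function $\mu_\nu$ such that
\begin{equation}\label{conf}
e(F_\nu^{(1)})=\mu_\nu\,e(F_\nu^{(2)})\qquad\text{in }O_\nu .
\end{equation}
If $\mathcal N$ contains three pairwise non-parallel vectors, then there is a skew-symmetric matrix $W$, vanishing on $\mathcal N$, such that
\[
A^{(1)}(p)-A^{(2)}(p)=Wp\qquad\text{whenever }\nu\in\mathcal N,\ Y^{(1)}_\nu(p)\in O_\nu .
\]
If both laws are isotropic, the same holds with $W=0$ for any non-empty $\mathcal N$.
\end{lemma}

\begin{proof}
Taking traces in \eqref{conf} shows that $\mu_\nu$ is smooth. We shall use twice that a quadratic form which vanishes on three distinct hyperplanes is zero. Indeed, it is divisible by three non-proportional linear forms.

\emph{Step 1: the linear terms.} By \eqref{conf} at $y=0$ and \eqref{strain}, the matrices $\sigma^{(i)}=DA^{(i)}(0)$ satisfy \eqref{prop} for each $\nu\in\mathcal N$. As in \cite{A-dH-G}, we associate with a symmetric part $S$ the metric
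\[
g=(\det S)^{\frac1{n-2}}S^{-1}.
\]
In an orthonormal basis with $e_n=\nu$, the matrix $q/\kappa$ is the Schur complement of $\kappa$ in $S$. Hence $\det q=\kappa^{n-2}\det S$, and the upper left $(n-1)\times(n-1)$ block of $S^{-1}$ is $\kappa q^{-1}$. Therefore
\[
g|_{\nu^\perp}=(\det q)^{\frac1{n-2}}q^{-1}.
\]
So $g^{(1)}-g^{(2)}$ vanishes on three hyperplanes. We obtain $g^{(1)}=g^{(2)}$, whence $S^{(1)}=S^{(2)}=:S$. Moreover $W=W^{(1)}-W^{(2)}$ vanishes on $\mathcal N$. In the isotropic case $\sigma^{(i)}=a^{(i)}(0)I$ and $q^{(i)}=a^{(i)}(0)^2|\eta'|^2$, so one normal gives $\sigma^{(1)}=\sigma^{(2)}$.

For $\nu\in\mathcal N$, adding $Wp$ to $A^{(2)}$ leaves $Y_\nu^{(2)}$ unchanged and adds $Wy$ to $F_\nu^{(2)}$, which does not affect \eqref{conf}. We may thus assume that $DA^{(1)}(0)=DA^{(2)}(0)$. Then $\mu_\nu(0)=1$.

\emph{Step 2: the quadratic terms.} We show that $\nabla\mu_\nu(0)=0$. Write
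\[
A^{(1)}(p)-A^{(2)}(p)=B(p)+O(|p|^3),
\]
with $B$ a homogeneous quadratic polynomial. The smooth map $P=(Y_\nu^{(2)})^{-1}\circ Y_\nu^{(1)}$ has the form $P(p)=p+\theta(p)\nu$, where $A^{(2)}(p+\theta\nu)\cdot\nu=A^{(1)}(p)\cdot\nu$. Hence
\[
\theta(p)=\kappa^{-1}B(p)\cdot\nu+O(|p|^3).
\]
By \eqref{strain} and \eqref{conf}, for $p$ near $0$ and all $\xi$,
\[
DA^{(1)}(p)\xi\cdot\xi=\mu_\nu(Y_\nu^{(1)}(p))\;DA^{(2)}(P(p))\big(DP(p)\xi\big)\cdot\big(DP(p)\xi\big).
\]
We compare the terms of first order in $p$. With $T=DB(p)$ and $c_\nu=\nabla(\mu_\nu\circ Y_\nu^{(1)})(0)\cdot p$, we get
\begin{equation}\label{second}
T\xi\cdot\xi=c_\nu\,S\xi\cdot\xi+2\kappa^{-1}(S\nu\cdot\xi)(T\xi\cdot\nu)\qquad\text{for all }p,\xi\in\R^n.
\end{equation}
In particular
\begin{equation}\label{two}
T\xi\cdot\xi=c_\nu\,S\xi\cdot\xi\quad\text{for }\xi\perp S\nu,\qquad\qquad T\nu\cdot\nu=-c_\nu\kappa .
\end{equation}

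Fix $p$. Since $n\geq3$, any two of the hyperplanes $(S\nu)^\perp$ share a non-zero vector, so $c_\nu=c$ is independent of $\nu$. The form $T\xi\cdot\xi-c\,S\xi\cdot\xi$ vanishes on three distinct hyperplanes, hence identically. Thus $T\nu\cdot\nu=c\kappa$, and \eqref{two} gives $c=0$.

In the isotropic case $S=\kappa I$, $B(p)=(\beta\cdot p)p$ for some vector $\beta$, and $T\xi=(\beta\cdot p)\xi+(\beta\cdot\xi)p$. Taking in \eqref{two} a non-zero $\xi$ orthogonal to $\nu$ and $p$, we get $c_\nu\kappa=\beta\cdot p$. Then $(\beta\cdot\xi)(p\cdot\xi)=0$ for all $p$ and all $\xi\perp\nu$, so $\beta$ is parallel to $\nu$. The second relation in \eqref{two} now reads $2\beta\cdot p=-\beta\cdot p$, and again $c_\nu=0$.

In both cases $p$ is arbitrary and $DY_\nu^{(1)}(0)$ is invertible. Hence $\nabla\mu_\nu(0)=0$.

\emph{Step 3: all field strengths.} Fix $\nu$ and write $\mu=\mu_\nu$, $E=e(F_\nu^{(2)})$. Every symmetric gradient satisfies Saint-Venant's identities
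\[
\partial_k\partial_lE_{ij}+\partial_i\partial_jE_{kl}-\partial_i\partial_lE_{jk}-\partial_j\partial_kE_{il}=0,
\]
as one sees by substitution. They hold for $E$ and, by \eqref{conf}, for $\mu E$. With $\mu_{ij}=\partial_i\partial_j\mu$, Leibniz' rule gives
\[
\mu_{kl}E_{ij}+\mu_{ij}E_{kl}-\mu_{il}E_{jk}-\mu_{jk}E_{il}=O(|\nabla\mu|),
\]
locally uniformly in $O_\nu$. We now contract, as in the classical treatment of conformal Killing fields. Let $(E^{kl})=E^{-1}$ and $\tau=\sum E^{kl}\mu_{kl}$. Multiplying by $E^{kl}$ and summing, we obtain
\[
\tau E_{ij}+(n-2)\mu_{ij}=O(|\nabla\mu|).
\]
A second contraction gives $(2n-2)\tau=O(|\nabla\mu|)$. As $n\geq3$, we conclude that $|D^2\mu|\leq C|\nabla\mu|$ locally. By Gronwall's inequality the closed set $\{\nabla\mu=0\}$ is open in $O_\nu$, and it contains $0$ by Step 2. Hence $\mu\equiv1$.

Thus $F_\nu^{(1)}-F_\nu^{(2)}$ has zero symmetric gradient, and is affine in $O_\nu$. It vanishes at $0$ together with its differential, so it is zero. Finally, $(p,A(p))$ is obtained from $(y,F_\nu(y))$ by exchanging the normal components. This proves the lemma.
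\end{proof}

\begin{remark}
Step 2 is needed even when the linear terms are known to agree. For any vector $\beta$, the fields $F^{(2)}(y)=y$ and $F^{(1)}(y)=y+2(\beta\cdot y)y-|y|^2\beta$ satisfy \eqref{conf} near $0$, with $\mu=1+2\beta\cdot y$. A single tangent plane thus leaves a nonlinear ambiguity at weak fields, besides Tartar's linear one.
\end{remark}

\section{Proof of the main results}

\subsection{Homogeneous bodies}

Let $A$ be a homogeneous law. The linearization of the equation at a solution $u$ has the form \eqref{L}, with the smooth coefficients
\begin{equation}\label{lin}
\sigma=A_p(u,\nabla u),\qquad b=A_s(u,\nabla u).
\end{equation}
Its Dirichlet problem is uniquely solvable. By Schauder theory, the implicit function theorem and uniqueness, the map $f\mapsto u$ is $C^1$ in the $C^{2,\alpha}$ norms.

The connectedness argument in the next proof is taken from \cite{Sh}. The global barriers used there are replaced by data which concentrate at a point. This removes both the restriction on $A_s$ and the need for full data.

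\begin{lemma}\label{jet}
For every $x_0\in\Sigma$ and $(s,p)\in\R\times\R^n$ there is $f\in C_0^\infty(\Sigma)$ whose solution satisfies $u(x_0)=s$ and $\nabla u(x_0)=p$.
\end{lemma}

\begin{proof}
Let $x_0=0$, with inner normal $e_n$. The data $f\in C_0^\infty(\Sigma)$ with value $s$ and tangential gradient $p'$ at $0$ form a convex set, so the corresponding values of $\partial_nu(0)$ form an interval. We show that it is unbounded above. The same argument for the law $-A(-s,-p)$ shows that it is unbounded below.

Fix one such datum $f_0$, with solution $u_0$. Let $\omega\in C_0^\infty(\Sigma)$ and $\chi\in C_0^\infty(B_1(0))$ take values in $[0,1]$ and be equal to $1$ near $0$. Set
\[
f_\delta=f_0+\omega\,\big(1-\chi(\cdot/\delta)\big).
\]
Then $f_\delta=f_0$ near $0$. Its solution satisfies $u_\delta\geq u_0$ and $|u_\delta|\leq M=\sup|f_0|+1$. Below, $\lambda$ corresponds to this $M$, $\delta$ is small, and all constants are independent of $\delta$.

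Let $(a_{ij})$ be the symmetric part of $(1+|\nabla u_\delta|)^{2-m}A_p(u_\delta,\nabla u_\delta)$, and let $\mathcal L=\sum a_{ij}\partial_i\partial_j$. The eigenvalues of $(a_{ij})$ lie in $[\lambda^{-1},\lambda]$, and the equation gives $\mathcal Lu_\delta\leq\lambda|\nabla u_\delta|^2$. Therefore
\[
v_\delta=1-e^{-\lambda^2(u_\delta-s)}\qquad\text{satisfies}\qquad\mathcal Lv_\delta\leq0 .
\]
Moreover $v_\delta\geq v_0:=1-e^{-\lambda^2(u_0-s)}$ and $v_\delta(0)=v_0(0)=0$.

For $k=n\lambda^2$ we have $\mathcal L|x-y|^{-k}\geq0$ away from $y$. The maximum principle thus gives the following estimate. Suppose that $z\geq0$ and $\mathcal Lz\leq0$ in $\Omega\cap B_R(y)$, and that $z\geq c$ on $\overline\Omega\cap\overline{B_r(y)}$ and on $\partial\Omega\cap B_R(y)$, where $r<R$. Then
\begin{equation}\label{barrier}
z(x)\geq c\,\frac{|x-y|^{-k}-R^{-k}}{r^{-k}-R^{-k}}\qquad\text{for }x\in\Omega,\ r\leq|x-y|\leq R .
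\end{equation}

For suitable $C$, the function $z=v_\delta+C\delta$ is non-negative in $\Omega\cap B_{10\delta}(0)$. It is bounded below by a positive constant on $\partial\Omega\cap\{\delta\leq|x|\leq10\delta\}$, where $f_\delta=f_0+1$. We apply \eqref{barrier} with $y=4\delta e_1-\delta e_n$, $r=\delta/2$ and $R=2\delta$, noting that $\overline{B_r(y)}$ does not meet $\overline\Omega$. This gives a positive lower bound for $z$ on $B_{\delta/8}(4\delta e_1+\frac\delta2e_n)$. A fixed number of further applications, on balls inside $\Omega\cap B_{10\delta}(0)$, yields
\[
v_\delta\geq c_1>0\qquad\text{on }\overline{B_{\delta/2}(\delta e_n)} .
\]

The ball $B_\delta(\delta e_n)$ lies in $\Omega$, and $|x|^2\leq2\delta x_n$ there. By Taylor's formula for $v_0$, in this ball
\[
v_\delta(x)\geq\ell_\delta(x):=\nabla v_0(0)\cdot x-C\delta x_n .
\]
So $v_\delta-\ell_\delta$ is a non-negative supersolution in $B_\delta(\delta e_n)$ which vanishes at $0$ and is at least $c_1/2$ on $\overline{B_{\delta/2}(\delta e_n)}$. A last application of \eqref{barrier} gives
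\[
\lambda^2\partial_nu_\delta(0)=\partial_nv_\delta(0)\geq\frac{c_2}{\delta}-C ,
\]
with $c_2>0$. The right hand side tends to $+\infty$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that the D-N maps agree. Fix $s\in\R$, $y\in\R^n$ and $x_0\in\Sigma$, and let $\nu=\nu(x_0)$. Let $Y^{(i)}_\nu$ and $F^{(i)}_\nu$ refer to the laws $A^{(i)}(s,\cdot)$. By Lemma \ref{jet} there is $f\in C_0^\infty(\Sigma)$ such that
\[
u^{(1)}(x_0)=s,\qquad Y_\nu^{(1)}(\nabla u^{(1)}(x_0))=y .
\]
The solution $u^{(2)}$ with datum $f$ has the same Cauchy data on $\Sigma$. Hence $u^{(2)}(x_0)=s$ and $Y_\nu^{(2)}(\nabla u^{(2)}(x_0))=y$.

Differentiating the equality of the D-N maps at $f$, we see that the two linearized operators \eqref{lin} have the same D-N map on $\Sigma$. Enlarge the domain at $x_0$ as in \eqref{aug}. By Lemma \ref{glue} we may apply Lemma \ref{symbol} with $V=V_0$ and $V^-=D_0$. In view of \eqref{strain}, it shows that $e(F_\nu^{(1)})(y)$ and $e(F_\nu^{(2)})(y)$ are proportional.

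Thus \eqref{conf} holds with $O_\nu=\R^n$ for every normal $\nu$ to $\Sigma$. Lemma \ref{rigid} now gives \eqref{gauge}, as well as (ii). If the matrices $A_p^{(i)}(s,0)$ are symmetric, then $W(s)=0$. The same is true if $n=3$, because a non-zero skew-symmetric $3\times3$ matrix has a one-dimensional kernel.

Conversely, assume \eqref{gauge}. Then $W$ is smooth, and for every smooth $u$ skew-symmetry gives $\dv(W(u)\nabla u)=0$. The two equations therefore have the same solutions. The fluxes agree on $\Sigma$, since $W(u)\nabla u\cdot\nu=-\nabla u\cdot W(u)\nu=0$ there.
\end{proof}

\subsection{Composite bodies}

We begin with the regularity at an interface. We include the proof because we need constants which do not change when the laws are rescaled.

\begin{lemma}\label{reg}
Let $\Gamma=\{x_n=\varphi(x')\}$ split a cylinder $V$. Let $A^\pm(p)$ be homogeneous laws with $m=2$ and constant $\lambda$, and let $A=A^\pm$ in $V^\pm$. If $u\in H^1(V)$ solves $\dv A(x,\nabla u)=0$, then $u$ is $C^2$ up to $\Gamma$ from each side. Moreover, for $V'\Subset V$,
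\begin{equation}\label{holder}
\|\nabla u\|_{C^\alpha(V'\cap V^\pm)}\leq C\|\nabla u\|_{L^2(V)},
\end{equation}
where $\alpha>0$ and $C$ depend only on $n,\lambda,V,V'$ and a bound for $\|\varphi\|_{C^2}$.
\end{lemma}

\begin{proof}
In the coordinates $z=(x',x_n-\varphi(x'))$ the equation becomes $\dv\tilde A(z,\nabla u)=0$, where $\tilde A(z,p)=JA^\pm(J^Tp)$ for $\pm z_n>0$ and $J=\partial z/\partial x$. This law is Lipschitz and strongly monotone in $p$, and $|\partial_{z_k}\tilde A|\leq C|p|$ for $k<n$. Tangential difference quotients show that $w_k=\partial_ku\in H^1_{loc}$ for $k<n$, and that
\begin{equation}\label{tang}
\dv(a\nabla w_k+r_k)=0,\qquad a=\tilde A_p(z,\nabla u),\quad r_k=(\partial_{z_k}\tilde A)(z,\nabla u).
\end{equation}

Set $Y=(w_1,\dots,w_{n-1},\tilde A_n(z,\nabla u))$. The chain rule and the equation give
\begin{equation}\label{DY}
\partial_kY_n=(a\nabla w_k+r_k)_n\quad(k<n),\qquad\partial_nY_n=-\sum_{k<n}(a\nabla w_k+r_k)_k .
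\end{equation}
Thus $Y\in H^1_{loc}$ and $|\nabla Y|\leq C(\sum_k|\nabla w_k|+|\nabla u|)$. On each side we have $\nabla u=\Psi^\pm(z',Y)$, where $\Psi^\pm$ is smooth, $|\partial_Y\Psi^\pm|\leq C$ and $|\Psi^\pm|+|\partial_{z'}\Psi^\pm|\leq C|Y|$.

Compare $w_k$ on a ball with the solution of $\dv(a\nabla v)=0$ having the same boundary values. The De Giorgi--Nash estimate gives $\beta\in(0,1)$ such that, for concentric balls with $\rho<r$,
\[
\int_{B_\rho}|\nabla w_k|^2\leq C\Big(\frac\rho r\Big)^{n-2+2\beta}\int_{B_r}|\nabla w_k|^2+C\int_{B_r}|\nabla u|^2 .
\]
We use the standard iteration lemma and Campanato's theorem \cite[Chapter 5]{G-M}. If $\nabla u$ belongs to the Morrey space $L^{2,\gamma}_{loc}$ with $\gamma<n-2+2\beta$, then so do $\nabla w_k$ and $\nabla Y$. By Poincar\'e's inequality, $Y$ and $\nabla u$ then belong to $L^{2,\gamma'}_{loc}$ for all $\gamma'<\min(\gamma+2,n)$. Starting from $\gamma=0$, after finitely many steps we obtain $\nabla Y\in L^{2,n-2+\beta}_{loc}$, so that $Y\in C^{\beta/2}_{loc}$. Each bound is linear in $\|\nabla u\|_{L^2}$, and \eqref{holder} follows.

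Now $a$ and $r_k$ are H\"older continuous on each side. Solutions of linear equations \eqref{tang} with such coefficients and data have H\"older continuous gradient up to the interface \cite{L-N}. By \eqref{DY}, $Y$ is $C^1$ up to the interface from each side, and hence so is $\nabla u$.
\end{proof}

Let $A^{(1)},A^{(2)}$ be as in Theorem \ref{thm2}. By condition 3 we can choose the cylinder $V_0$ in \eqref{aug} disjoint from both interface sets. We regard $D_0$ as a further phase of each medium, and add $\partial\Omega\cap V_0$ to the interface sets $\I^{(1)}$ and $\I^{(2)}$. Let $Z$ be the union of the two singular sets. Being relatively closed and of zero $(n-1)$-dimensional measure, $Z$ does not disconnect any connected open subset of $\Omega_0$.

Fix a ball $B_0\Subset D_0$. For $h\in C_0^\infty(B_0)$, let $u_h^{(i)}\in H_0^1(\Omega_0)$ solve
\[
-\dv A^{(i)}(x,\nabla u_h^{(i)})=h .
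\]
By Lemma \ref{glue},
\begin{equation}\label{data}
u_h^{(1)}=u_h^{(2)}\qquad\text{in }D_0 .
\end{equation}

We shall use unique continuation in the following form. Let $U\subset\Omega_0\setminus Z$ be open and connected. Let $\sigma$ be elliptic and, locally in $U$, of class $C^1$ up to $\I^{(1)}$ from each side. Then a solution of $\dv(\sigma\nabla w)=0$ in $U$ which vanishes on a non-empty open set vanishes in $U$. Away from $\I^{(1)}$ this is the theorem of \cite{A-K-S}, since the skew part of $\sigma$ contributes only a bounded first order term. If $w$ vanishes on one side of an interface, we may replace $\sigma$ on that side by a $C^1$ extension from the other, and apply the same theorem.

\begin{lemma}\label{reach}
Let $\Gamma$ split a cylinder $V\subset\Omega_0\setminus(Z\cup\overline{B_0})$ with $V\cap\I^{(1)}\subset\Gamma$, and let $x_0\in\Gamma$. Suppose that $A^{(1)}$ satisfies \eqref{asym} for some sequence $R_k>0$, not necessarily tending to infinity. Then there are $h_1,\dots,h_n\in C_0^\infty(B_0)$ such that, for all large $k$, the set
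\[
\Big\{\nabla u_h^{(1)}(x_0^+)\ :\ h=R_k\sum_lt_lh_l,\ |t|\leq1\Big\}
\]
contains $B_{R_k/2}(0)$. Here $x_0^+$ denotes the limit from $V^+$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the piecewise constant elliptic matrix given by the limits in \eqref{asym}, with $\sigma=I$ in $D_0$. Let $v_h\in H_0^1(\Omega_0)$ solve $-\dv(\sigma\nabla v_h)=h$. We first show that the linear map $h\mapsto\nabla v_h(x_0^+)$ is onto $\R^n$.

Given $p$, let $\ell$ be the piecewise linear solution of the problem in which $\Gamma$ is replaced by its tangent plane at $x_0$, with $\nabla\ell=p$ on the positive side. Solve the equation in $B_1(0)$ with interface $\delta^{-1}(\Gamma-x_0)$ and boundary values $\ell$. As $\delta\to0$ the coefficients converge almost everywhere, so the solutions converge to $\ell$ in $H^1$. By \eqref{holder}, their gradients at $0^+$ converge to $p$. Hence, for some small $\delta$, the solutions $v\in H^1(B_\delta(x_0))$ of $\dv(\sigma\nabla v)=0$ attain every gradient at $x_0^+$.

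Next we use the Runge argument in $B=B_{\delta/2}(x_0)$. Let $\phi\in L^2(B)$ be orthogonal to every $v_h$, and let $w\in H_0^1(\Omega_0)$ solve $-\dv(\sigma^T\nabla w)=\phi$. Then $w=0$ in $B_0$. By unique continuation $w=0$ in the connected set $\Omega_0\setminus(Z\cup\overline B)$. So $w\in H_0^1(B_\delta(x_0))$, and
\[
\int\phi v=\int\sigma\nabla v\cdot\nabla w=0
\]
for every local solution $v$. Thus $v$ is a limit in $L^2(B)$ of functions $v_h$. By Caccioppoli's inequality and \eqref{holder}, the gradients at $x_0^+$ converge too, and surjectivity follows.

Choose $h_l$ with $\nabla v_{h_l}(x_0^+)=e_l$, and put $h_t=\sum t_lh_l$. The function $u_{k,t}=R_k^{-1}u^{(1)}_{R_kh_t}$ solves the problem with source $h_t$ for the law $A_k(x,p)=R_k^{-1}A^{(1)}(x,R_kp)$, which has the same constant $\lambda$. By monotonicity,
\[
\|\nabla(u_{k,t'}-v_{h_t})\|_{L^2}\leq C\|A_k(x,\nabla v_{h_t})-\sigma\nabla v_{h_t}\|_{L^2}+C|t-t'| .
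\]
The first term on the right tends to zero by dominated convergence. The bound \eqref{holder} is uniform in $k$ and in $|t|\leq1$. It follows that the maps $t\mapsto\nabla u_{k,t}(x_0^+)$ are continuous, and that they converge to the identity uniformly on $|t|\leq1$. By Brouwer's theorem, their images contain $B_{1/2}(0)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are finitely many phases. Hence there is $\varepsilon>0$ such that any two of their laws which agree near $p=0$ agree for $|p|<\varepsilon$. We prove (i) and (ii) together, setting $\rho=\varepsilon$ in case (i) and $\rho=\infty$ in case (ii).

Call an open set $U$ \emph{good} if it is connected, $D_0\subset U\subset\Omega_0\setminus Z$, and
\[
A^{(1)}(x,p)=A^{(2)}(x,p)\qquad\text{for almost every }x\in U\text{ and all }|p|<\rho .
\]
The set $D_0$ is good, and a union of good sets is good. From now on $U$ is the largest good set. We must show that $U=\Omega_0\setminus Z$.

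\begin{claim}\label{cross}
Let $\Gamma$ be an open piece of $\I^{(1)}$ or of $\I^{(2)}$ which splits a cylinder $V\subset\Omega_0\setminus Z$, with $V\cap(\I^{(1)}\cup\I^{(2)})=\Gamma$. If $V^-\subset U$, then $V\subset U$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cross}.} Each medium is homogeneous in $V^+$, and it is enough to show that the two laws in $V^+$ agree for $|p|<\rho$. We may therefore shrink $V$, so that $V\Subset\Omega_0\setminus(Z\cup\overline{B_0})$. Joining $B_0$ to $V^-$ by an arc in $U$, we find a connected open set $U'\Subset\Omega_0\setminus Z$ with $B_0\cup V^-\subset U'\subset U$. By \eqref{holder} and the interior estimates for Poisson's equation in $D_0$,
\[
\sup_{U'}|\nabla u_h^{(i)}|\leq C_0\|h\|_{L^\infty},\qquad i=1,2 .
\]

Fix $h\in C_0^\infty(B_0)$ with $C_0\|h\|_{L^\infty}<\rho$, and write $u^{(i)}=u_h^{(i)}$. In $U'$ both functions solve the equation of the first medium. By Lemma \ref{reg}, their difference solves a linear equation whose coefficients are $C^1$ up to $\I^{(1)}$. By \eqref{data} and unique continuation,
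\begin{equation}\label{same}
u^{(1)}=u^{(2)}\qquad\text{in }U'.
\end{equation}
Consequently the matrices $\sigma^{(i)}=A^{(i)}_p(x,\nabla u^{(i)})$ agree in $U'$, and are $C^1$ there up to $\I^{(1)}$. Let $G_i$ be the inverse of $-\dv(\sigma^{(i)}\nabla\cdot)$ on $H_0^1(\Omega_0)$.

Let $\phi\in C_0^\infty(B_0)$. By monotonicity, the quotients $(u^{(i)}_{h+t\phi}-u_h^{(i)})/t$ are bounded in $H_0^1(\Omega_0)$. They solve linear equations with source $\phi$, whose coefficients are uniformly elliptic, bounded, and converge in measure to $\sigma^{(i)}$ as $t\to0$. So they converge weakly to $G_i\phi$, and \eqref{data} gives $G_1\phi=G_2\phi$ in $B_0$.

By transposition, $G_1^*\phi=G_2^*\phi$ in $B_0$, and by unique continuation this holds in $U'$. For $\psi\in C_0^\infty(V^-)$ we deduce
\[
\int\phi\,(G_1-G_2)\psi=\int\psi\,(G_1^*-G_2^*)\phi=0 .
\]
Thus $(G_1-G_2)\psi$ vanishes in $B_0$, hence in $U'$, and in particular in $V^-$. Therefore Lemma \ref{symbol} applies at every $x_0\in\Gamma$.

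Let $\nu$ be the normal at $x_0$, and let $Y_\nu^{(i)}$ and $F_\nu^{(i)}$ refer to the two laws in $V^+$. The tangential gradient and the normal flux are continuous across $\Gamma$, so \eqref{same} gives
\[
Y_\nu^{(1)}(\nabla u^{(1)}(x_0^+))=Y_\nu^{(2)}(\nabla u^{(2)}(x_0^+))=:y .
\]
By Lemma \ref{symbol} and \eqref{strain}, $e(F_\nu^{(1)})(y)$ and $e(F_\nu^{(2)})(y)$ are proportional.

We now vary $h$. In case (i) we apply Lemma \ref{reach} with $R_k\to0$, for which \eqref{asym} holds with $\sigma_j=DA_j^{(1)}(0)$. For large $k$ the sources satisfy $C_0\|h\|_{L^\infty}<\rho$, and the points $y$ cover a ball about $0$. In case (ii) we apply it with $R_k\to\infty$, and the points $y$ cover $\R^n$.

Either $\Gamma$ is non-flat or the laws are isotropic, so Lemma \ref{rigid} applies. We have $W=0$, because the differentials of the laws at $0$ are symmetric. The two laws therefore agree near $0$ in case (i), hence for $|p|<\varepsilon$, and they agree everywhere in case (ii). The claim is proved.

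\medskip
Since $\Omega_0\setminus Z$ is connected, it remains to show that every $x\in\overline U\cap(\Omega_0\setminus Z)$ belongs to $U$. Observe that a connected open subset of $\Omega_0\setminus(\I^{(1)}\cup\I^{(2)})$ which meets $U$ is contained in $U$, because both media are homogeneous there. This settles the case $x\notin\I^{(1)}\cup\I^{(2)}$.

Otherwise, choose a direction transversal to the one or two interfaces through $x$. In a small cylinder $V\subset\Omega_0\setminus Z$ about $x$, the set $\I^{(1)}\cup\I^{(2)}$ is the union of the graphs of two smooth functions $\varphi_1,\varphi_2$, possibly equal. Its complement in $V$ consists of a lower region, an upper region, and one intermediate region over each component of $\{\varphi_1\neq\varphi_2\}$. At least one of these regions meets $U$, and so lies in $U$.

Each intermediate region borders on both the lower and the upper region along pieces of hypersurface to which Claim \ref{cross} applies. If there is no intermediate region, the lower and upper regions border on each other in the same way. Hence all the regions lie in $U$. Then $U\cup V$ is good and $x\in U$, which completes the proof.
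\end{proof}

\begin{ex}\label{example}
The following piecewise affine form of Tartar's example \cite{Ko-V} shows that Theorem \ref{thm2} fails for flat interfaces, whatever the law of the first medium. Let $A^{(1)}(p)$ be any single-phase composite law, and let $x_1\neq x_2$ be interior points of a closed simplex $K\subset\Omega$. Let $\Phi$ be the homeomorphism of $\Omega$ which is the identity outside $K$, maps $x_1$ to $x_2$, and is affine on each simplex spanned by $x_1$ and a facet of $K$. Set
\[
A^{(2)}(x,p)=\frac{M\,A^{(1)}(M^Tp)}{\det M},\qquad M=D\Phi(\Phi^{-1}(x)).
\]
This law satisfies conditions 1--3, but its interfaces are flat. The change of variables $u\mapsto u\circ\Phi^{-1}$ shows that the two media have the same D-N map, even on the whole boundary.

On the other hand, the two laws differ in $K$ already at first order. Indeed, let $\sigma=DA^{(1)}(0)$ and suppose that $M\sigma M^T=(\det M)\sigma$ on one of the simplices. Taking determinants gives $\det M=1$, so $M$ is an orientation preserving isometry of the metric $\sigma^{-1}$. As $M$ fixes a hyperplane, it is the identity, which contradicts $x_1\neq x_2$.
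\end{ex}

\end{document}
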